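\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbComp}{\mathbb{C}\mathrm{omp}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\CW}{\bfC\{W\}}
\newcommand{\JC}{\mathcal{J}_W}
\newcommand{\Bic}{\mathbf{Bic}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\NHom}{\mathsf{Bicat}_{\mathrm{icon}}}
\newcommand{\WGDbl}{\mathsf{WGDbl}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
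\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Universal properties of the double category of fractions]{A Short Proof of the Universal Properties of the Weakly Globular Double Category of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{double categories, bicategories, pseudo-functors, companions, localizations, double categories of fractions, cofiltered categories}

\begin{abstract}
This paper gives a short proof of the vertical and horizontal universal properties of Paoli and Pronk's weakly globular double category of fractions. It derives both from one extension theorem for strict functors, and uses neither the bicategory of fractions nor the 3 for 2 property.
\end{abstract}

\maketitle

\section{Introduction}

When a class $W$ of arrows in a category $\bfC$ admits a calculus of fractions, Gabriel and Zisman \cite{GZ} showed that the arrows of the localization $\bfC[W^{-1}]$ are equivalence classes of spans. In two dimensions one may keep the individual spans and record their equivalences by 2-cells. This leads to Pronk's bicategory of fractions $\bfC(W^{-1})$ \cite{Pr}, whose construction has since been revisited in \cite{Tom, PS, BPS}.

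Paoli and Pronk \cite{PP2} took another route, based on their model of weak 2-categories as weakly globular double categories \cite{PP1}. They constructed a double category $\CW$ whose objects are the arrows in $W$, together with an inclusion $\JC\colon H\bfC\to\CW$ of the category $\bfC$, viewed as a horizontal double category. Unlike $\bfC(W^{-1})$, it is locally small whenever $\bfC$ is. Their main theorem \cite[Theorem 1.3]{PP2} gives it a universal property in each of its two directions.

\begin{thm}\label{main}
Let $W$ be a class of arrows in $\bfC$ that admits a calculus of right fractions, and let $\bbD$ be a weakly globular double category. Then composition with $\JC$ induces equivalences of categories
$$
\WGDbl_{\ps,v}(\CW,\bbD)\simeq\WGDbl_{\ps,v,W}(H\bfC,\bbD)
$$
and
$$
\WGDbl_{\st,h}(\CW,\bbD)\simeq\WGDbl_{\st,h,W}(H\bfC,\bbD).
$$
\end{thm}

The first equivalence is the {\em vertical universal property}. Its right-hand side consists of the pseudo-functors that send $W$ to precompanions and the $W$-transformations between them (Definition \ref{Wtrafo}). The second is the {\em horizontal universal property}. Its right-hand side consists of the $W$-friendly functors and transformations (Definition \ref{friendly}).

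In \cite{PP2} the two properties have separate proofs. The vertical one is deduced from the universal property of $\bfC(W^{-1})$ in \cite{Pr}, by passing to a double category of marked paths and comparing this with $\CW$. For the horizontal one, $W$ is assumed to have the 3 for 2 property. A representative of each cell of $\CW$ is factored into binding cells, and its image is defined by a pasting diagram. Such a definition has to be checked against changes of representative and against both compositions.

In this paper we replace these arguments by one observation: {\em the ways of writing a path in $\bfC[W^{-1}]$ by means of fractions form a cofiltered category} (Lemma \ref{cofiltered}). It follows that $\CW$ arises from a double category of commutative squares by inverting all vertical arrows and cells. Companions fill commutative squares in a unique way, so we obtain strict functors out of $\CW$ without computing with representatives (Theorem \ref{extension}). This gives the horizontal universal property at once. It also gives the vertical one, because the coherence data needed to extend a pseudo-functor amount to a strict functor into an auxiliary double category. Bicategories of fractions, marked paths and the 3 for 2 property play no role.

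Apart from elementary facts about bicategories, we quote two results. One is the description of the ordinary category $\bfC[W^{-1}]$ in \cite{GZ}. The other, needed only for the vertical property, is the general comparison between weakly globular double categories and bicategories in \cite{PP1}. From \cite{PP2} we take the definitions, and we prove whatever we need about them.

The ingredients have a history. Filtered categories of denominators appear in \cite{GZ}, and the fact that such categories are contractible \cite{Qu} lies behind Proposition \ref{structure}. Dwyer and Kan \cite[Section 7]{DK} showed that in the presence of a calculus of fractions the simplicial localization reduces to the ordinary one; see \cite{CKL, AC} for recent treatments. Proposition \ref{bicatloc} is the two-dimensional form of that fact, and is the case of Pronk's theorem used in \cite{PP2}. Our double category of squares is an instance of Rezk's classification diagram \cite{Rezk}, studied as a double category in \cite{RS}. The relation between companions and commutative squares goes back to \cite{Sp, BM, GP}. In the last proof we use transport of structure \cite{KL} and a factorization of the kind introduced by Power \cite{Pow}. Our contribution is the reduction of both parts of Theorem \ref{main} to Theorem \ref{extension}, and the proof of the latter.

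Section \ref{dblbic} fixes the notation. Section \ref{comppre} treats companions and precompanions. In Section \ref{construction} we describe $\CW$ in terms of commutative squares, and in Section \ref{universal} we prove its universal properties. We close with some remarks in Section \ref{conc}.

\section{Double categories and bicategories}\label{dblbic}

In this section we collect the background material. We work in a universe in which the categories under discussion are small, and we use the axiom of choice.

\subsection{Double categories}
A double category $\bbD$ has a category $\bbD_0$ of objects and vertical arrows, and a category $\bbD_1$ of horizontal arrows and cells. We write a cell as an arrow $\alpha\colon f\to g$ of $\bbD_1$, and call it {\em invertible} if it is invertible there. Its {\em sides} are its two vertical arrows. Vertical composition is written $\cdot$ and horizontal composition $\circ$, both in the order of composition of functions. The identities are $\Id_A$ (a horizontal arrow), $1_f\colon f\to f$, and $\id_v\colon\Id_A\to\Id_B$ for a vertical arrow $v$ from $A$ to $B$.

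We write $h\bbD$ for the category of objects and horizontal arrows. For a category $\bfA$, the double categories $H\bfA$ and $V\bfA$ have $\bfA$ as their horizontal, respectively vertical, category, and have only identities otherwise.

Horizontal paths of length $n$ form a category $\bbD_n$, and these assemble into a functor $\Delta^{\mathrm{op}}\to\Cat$. {\em Strict functors}, {\em pseudo-functors} and {\em vertical transformations} are, respectively, natural transformations, pseudo-natural transformations and modifications between such functors.

A {\em horizontal transformation} between strict functors $K,K'\colon\bbX\to\bbD$ is a functor $b\colon\bbX_0\to\bbD_1$, with horizontal domain $K_0$ and horizontal codomain $K'_0$, such that
\begin{equation}\label{hornat}
b_{v'}\circ K\zeta=K'\zeta\circ b_v
\end{equation}
for each cell $\zeta$ with left side $v$ and right side $v'$. In particular, its values on objects form a natural transformation $hK\Rightarrow hK'$. For $\bbX=H\bfA$, strict functors and horizontal transformations form the functor category $[\bfA,h\bbD]$.

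\subsection{Weakly globular double categories}

\begin{dfn}[\cite{PP1}]
A double category $\bbD$ satisfies the {\em weak globularity condition} if $\bbD_0$ is an equivalence relation, i.e., a groupoid in which parallel arrows are equal. It is {\em weakly globular} if, in addition, the induced Segal maps
$$
\bbD_n\longrightarrow\bbD_1\times_{\pi_0\bbD_0}\cdots\times_{\pi_0\bbD_0}\bbD_1\qquad(n\ge2)
$$
are equivalences of categories. We write $\WGDbl_{\ps,v}$ for the 2-category of weakly globular double categories, pseudo-functors and vertical transformations, and $\WGDbl_{\st,h}$ for the one with strict functors and horizontal transformations.
\end{dfn}

\begin{rmk}
Under the weak globularity condition the sides of a cell never need to be tracked. Two cells compose horizontally as soon as their sources do and their targets do. Each cell $\id_v$ is invertible and determined by its source and target, so we often write just $\id$.
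\end{rmk}

\subsection{The fundamental bicategory}
A weakly globular double category $\bbD$ has a {\em fundamental bicategory} $\Bic\,\bbD$. Its set of objects is $\pi_0\bbD_0$, its arrows and 2-cells form the category $\bbD_1$, and its units are horizontal identity arrows. Its composition, which we write as $*$, is a pseudo-inverse of the induced Segal map for $n=2$ followed by $\circ$. Thus $g*f\cong g\circ f$, naturally in horizontally composable pairs. For a category $\bfA$ we have $\Bic\,H\bfA=\bfA$.

Let $\NHom$ be the 2-category of bicategories, homomorphisms and icons. The following result of \cite{PP1} builds on \cite{LP}.

\begin{thm}\label{bieq}
The fundamental bicategory gives a biequivalence $\WGDbl_{\ps,v}\to\NHom$. In particular, for every category $\bfA$ there is an equivalence
$$
\WGDbl_{\ps,v}(H\bfA,\bbD)\simeq\NHom(\bfA,\Bic\,\bbD),
$$
natural in $\bfA$ up to isomorphism. Up to natural isomorphism, it leaves unchanged the values $Ff\in\bbD_1$ of a pseudo-functor and the components $\alpha_f$ of a transformation.
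\end{thm}

\section{Companions and precompanions}\label{comppre}

In this section we put the notions that occur in Theorem \ref{main} into a convenient form. Throughout, $\bbD$ satisfies the weak globularity condition. Companions and precompanions were related to units and equivalences in \cite[Section 3]{PP2}; we include short proofs of the facts we use.

\subsection{Companions}

\begin{dfn}[\cite{GP}]
A {\em companion pair} $\theta=(k,v,\psi,\chi)$ from $A$ to $B$ consists of a horizontal arrow $k$, a vertical arrow $v$, and {\em binding cells}
$$
\xymatrix{
A\ar@{=}[r]\ar@{=}[d]\ar@{}[dr]|{\psi} & A\ar[d]|{\bullet}^{v} && A\ar[r]^{k}\ar[d]|{\bullet}_{v}\ar@{}[dr]|{\chi} & B\ar@{=}[d]\\
A\ar[r]_{k} & B && B\ar@{=}[r] & B
}
$$
with $\chi\cdot\psi=\id_v$ and $\chi\circ\psi=1_k$. We then call $k$ a {\em companion}.
\end{dfn}

\begin{lma}\label{binding}
Let $k\colon A\to B$ be a horizontal arrow. Cells $\psi\colon\Id_A\to k$ and $\chi\colon k\to\Id_B$ are binding cells if and only if $\psi$ is invertible and $\chi=\id\cdot\psi^{-1}$. Hence $k$ is a companion if and only if it is isomorphic in $\bbD_1$ to a horizontal identity arrow.
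\end{lma}

\begin{proof}
Write $\chi=\id_v\cdot\bar\chi$, with $\bar\chi\colon k\to\Id_A$. By interchange,
$$
\chi\circ\psi=(\id_v\circ\psi)\cdot(\bar\chi\circ1_{\Id_A})=\psi\cdot\bar\chi .
$$
So the two binding equations say that $\bar\chi$ is inverse to $\psi$.
\end{proof}

We may therefore specify a companion pair as $(k,\psi)$, with $\psi\colon\Id_A\to k$ invertible. Companion pairs form a category, with identities $(\Id_A,1_{\Id_A})$ and composition
$$
(k_2,\psi_2)\cdot(k_1,\psi_1)=\bigl(k_2\circ k_1,\,(\psi_2\circ1_{k_1})\cdot\psi_1\bigr).
$$

\subsection{The double category of companions}

\begin{dfn}[\cite{PP2}]
The double category $\bbComp(\bbD)$ has horizontal category $h\bbD$, and its vertical arrows are the companion pairs. A cell from $f$ to $g$ with left side $\theta=(k,v,\psi,\chi)$ and right side $\theta'=(k',v',\psi',\chi')$ is a cell $\Theta\colon f\to g$ of $\bbD$ with sides $v,v'$ such that $k'\circ f=g\circ k$ and
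\begin{equation}\label{compatible}
\Theta\circ\psi=\psi'\circ1_f,\qquad \chi'\circ\Theta=1_g\circ\chi .
\end{equation}
We say that such a $\Theta$ is {\em compatible} with $\theta$ and $\theta'$.
\end{dfn}

\begin{lma}\label{thin}
If $k'\circ f=g\circ k$, then each equation in \eqref{compatible} has exactly one solution, namely the invertible cell
$$
\Theta=(1_g\circ\chi)\cdot(\psi'\circ1_f).
$$
Compatible cells include the identity cells and are closed under both compositions.
\end{lma}

\begin{proof}
For any cell $\Theta\colon f\to g$, interchange and the binding equations give
$$
(1_g\circ\chi)\cdot(\Theta\circ\psi)=\Theta=(\chi'\circ\Theta)\cdot(\psi'\circ1_f).
$$
The cells $1_g\circ\chi$ and $\psi'\circ1_f$ are invertible by Lemma \ref{binding}, so each equation in \eqref{compatible} is equivalent to the stated formula.

The first equation in \eqref{compatible} clearly holds for identity cells and is preserved by horizontal composition. If $\Theta\colon f\to g$ is compatible with $\theta_1,\theta_1'$ and $\Xi\colon g\to g'$ with $\theta_2,\theta_2'$, then
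\begin{align*}
(\Xi\cdot\Theta)\circ\bigl((\psi_2\circ1_{k_1})\cdot\psi_1\bigr)
&=(\Xi\circ\psi_2\circ1_{k_1})\cdot(\Theta\circ\psi_1)\\
&=(\psi_2'\circ1_{g\circ k_1})\cdot(\psi_1'\circ1_f)
=\bigl((\psi_2'\circ1_{k_1'})\cdot\psi_1'\bigr)\circ1_f .\qedhere
\end{align*}
\end{proof}

Thus the cells of $\bbComp(\bbD)$ correspond exactly to commutative squares of horizontal arrows. Taking the vertical arrow of each pair gives a strict functor $\bbComp(\bbD)\to\bbD$. Strict functors preserve companion pairs and compatible cells.

\subsection{Precompanions}
For the rest of this section $\bbD$ is weakly globular, and $W$ is a class of arrows in a category $\bfC$.

\begin{dfn}[\cite{PP2}]\label{Wtrafo}
A horizontal arrow $f$ is a {\em precompanion} if there are invertible cells $f\to f'$ and $f\to f''$ and horizontal arrows $l$ and $r$ such that $f'\circ l$ and $r\circ f''$ are companions. A pseudo-functor $H\bfC\to\bbD$ is a {\em $W$-pseudo-functor} if it sends the arrows in $W$ to precompanions.

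Let $\alpha\colon F\Rightarrow G$ be a vertical transformation between $W$-pseudo-functors. For $w\in W$, choose the data above, with binding cells, for $Fw$ and for $Gw$. Transport $\alpha_w\colon Fw\to Gw$ along the chosen invertible cells to $\alpha'_w\colon(Fw)'\to(Gw)'$ and $\alpha''_w\colon(Fw)''\to(Gw)''$. Then $\alpha$ is a {\em $W$-transformation} if for each $w$ there are cells $\alpha^l_w\colon l_{Fw}\to l_{Gw}$ and $\alpha^r_w\colon r_{Fw}\to r_{Gw}$ such that both $\Theta=\alpha_w'\circ\alpha^l_w$ and $\Theta=\alpha^r_w\circ\alpha_w''$ satisfy
\begin{equation}\label{Weq}
\Theta\cdot\psi_F=\psi_G\cdot\id,\qquad\chi_G\cdot\Theta=\id\cdot\chi_F .
\end{equation}
Here $\psi_F,\chi_F$ are the binding cells of the source of $\Theta$, and $\psi_G,\chi_G$ those of its target. These functors and transformations form the category $\WGDbl_{\ps,v,W}(H\bfC,\bbD)$.
\end{dfn}

The next lemma will be used twice.

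\begin{lma}\label{cancel}
In a bicategory, let $f,g\colon X\to Y$ and $l,m\colon Y\to X$ be equivalences, and let $\varepsilon\colon f*l\Rightarrow g*m$ be invertible. A 2-cell $\alpha\colon f\Rightarrow g$ is invertible if and only if $\alpha*\lambda=\varepsilon$ for some $\lambda\colon l\Rightarrow m$. The same holds with all composites taken in the opposite order.
\end{lma}

\begin{proof}
Whiskering with an equivalence is fully faithful, and
$$
\alpha*\lambda=(\alpha*1_m)\cdot(1_f*\lambda)=(1_g*\lambda)\cdot(\alpha*1_l).
$$
If $\alpha$ is invertible, we can solve $1_f*\lambda=(\alpha*1_m)^{-1}\cdot\varepsilon$ for $\lambda$. If $\alpha*\lambda$ is invertible, then $\alpha*1_m$ has a section and $\alpha*1_l$ has a retraction, so $\alpha$ has both.
\end{proof}

\begin{prop}\label{dictionary}
\begin{enumerate}
\item A horizontal arrow of $\bbD$ is a precompanion if and only if it is an equivalence in $\Bic\,\bbD$.
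\item A vertical transformation $\alpha$ between $W$-pseudo-functors is a $W$-transformation if and only if $\alpha_w$ is invertible for all $w\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{binding}, the companions are the arrows isomorphic to units of $\Bic\,\bbD$. So if $f$ is a precompanion, $f*l$ and $r*f$ are isomorphic to units, and $f$, $l$ and $r$ are equivalences. Conversely, let $g$ be a pseudo-inverse of $f$. The induced Segal map for $n=2$ provides horizontally composable pairs $(f',l)\cong(f,g)$ and $(r,f'')\cong(g,f)$. Their composites are isomorphic to $f*g$ and $g*f$, hence are companions.

(2) By Lemma \ref{binding}, each equation in \eqref{Weq} says that $\Theta$ is the invertible cell $\psi_G\cdot\id\cdot\psi_F^{-1}$. Since $\circ$ and $*$ agree up to natural isomorphism, the definition asks for $\alpha_w^l$ and $\alpha_w^r$ such that $\alpha_w'*\alpha_w^l$ and $\alpha_w^r*\alpha_w''$ are prescribed invertible 2-cells. By Lemma \ref{cancel}, these exist exactly when $\alpha_w$ is invertible.
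\end{proof}

\section{The construction of $\CW$}\label{construction}

In this section we present $\CW$ in terms of commutative squares. Lemma \ref{cofiltered} contains the only manipulation of fractions in the paper.

\subsection{Categories of fractions}
From now on $W$ admits a calculus of right fractions:
\begin{itemize}
\item[{\bf CF1}] $W$ is closed under composition and contains the isomorphisms;
\item[{\bf CF2}] if $w\in W$ and $f$ have a common codomain, then $f\bar w=w\bar f$ for some $\bar f$ and some $\bar w\in W$;
\item[{\bf CF3}] if $wf=wg$ with $w\in W$, then $fs=gs$ for some $s\in W$.
\end{itemize}
Put $\bfL=\bfC[W^{-1}]$. The localization $Q\colon\bfC\to\bfL$ is the identity on objects, and each functor that inverts $W$ factors uniquely through it. By \cite[Chapter I, Section 2]{GZ}, each arrow of $\bfL$ has the form $Qf\,(Qw)^{-1}$ with $w\in W$, and $Qf=Qg$ if and only if $fs=gs$ for some $s\in W$. Applying these two facts repeatedly, we obtain:
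\begin{itemize}
\item[(a)] given finitely many arrows $a_j$ of $\bfL$ with domain $B$, there is a $w\in W$ with codomain $B$ such that every $a_j\,Qw$ is in the image of $Q$;
\item[(b)] given finitely many parallel pairs $f_j,g_j$ in $\bfC$ with domain $A$ and $Qf_j=Qg_j$, there is an $s\in W$ with codomain $A$ such that $f_js=g_js$ for all $j$.
\end{itemize}

\subsection{A double category of squares}
Let $\bfE$ be the category whose objects are the arrows in $W$, and whose arrows from $w\colon A\to B$ to $w'\colon A'\to B'$ are all arrows $f\colon A\to A'$ of $\bfC$. The functor $J\colon\bfC\to\bfE$, $A\mapsto1_A$, is an equivalence, since the identity of $A$ gives an isomorphism $\varphi_w\colon w\to1_A$. Define
$$
P\colon\bfE\to\bfL,\qquad Pw=B,\qquad Pf=Qw'\,Qf\,(Qw)^{-1},
$$
so that $PJ=Q$.

As in \cite{PP2}, let $\nabla W\subseteq\bfE$ consist of the arrows $u\colon w\to w'$ with $w'u=w$ in $\bfC$. The functor $P$ sends these to identities. Among them are the arrows $t_w\colon w\to1_B$ given by $w$ itself, and $t_{w'}u=t_w$ for every $u\colon w\to w'$ in $\nabla W$.

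Let $\bbS$ be the double category with horizontal category $\bfE$, vertical category $\nabla W$, and the commutative squares in $\bfE$ as cells. For a path $q$ of length $n\ge0$ in $\bfL$, let $\bbS_q$ be the full subcategory of $\bbS_n$ on the paths that $P$ sends to $q$. Then $\bbS_n$ is the disjoint union of the categories $\bbS_q$.

\begin{lma}\label{cofiltered}
Each $\bbS_q$ is cofiltered, i.e., every finite diagram in it has a cone. In particular, every finite path in $\bfL$ lifts to $\bfE$.
\end{lma}

\begin{proof}
Let $q=(B_0\xrightarrow{q_1}\cdots\xrightarrow{q_n}B_n)$. Take a finite, possibly empty, diagram with objects
$$
x^j=\bigl(w^j_0\xrightarrow{f^j_1}\cdots\xrightarrow{f^j_n}w^j_n\bigr).
$$
We construct a vertex $(w_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}w_n)$ and legs $u^j_i\colon w_i\to w_i^j$ by descending induction on $i$. For $i=n$, omit everything below that involves the index $i+1$.

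Apply (a) to the arrows $(Qw^j_i)^{-1}$ and $(Qw_{i+1})^{-1}q_{i+1}$, which have domain $B_i$. This gives $w_i\in W$ and arrows $u^j_i\colon w_i\to w^j_i$ and $f_{i+1}\colon w_i\to w_{i+1}$ of $\bfE$ with
$$
Pu_i^j=1_{B_i},\qquad Pf_{i+1}=q_{i+1}.
$$
To have a cone we need the finitely many equations
$$
t_{w^j_i}\,u^j_i=t_{w_i},\qquad e_i\,u^j_i=u^{j'}_i,\qquad f^j_{i+1}\,u^j_i=u^j_{i+1}\,f_{i+1},
$$
where $e=(e_0,\ldots,e_n)\colon x^j\to x^{j'}$ runs over the arrows of the diagram. The two sides of each equation are parallel in $\bfE$ and have the same image under $P$. Hence, as arrows of $\bfC$, they have the same image under $Q$. By (b), all the equations hold once we precompose $w_i$, the $u_i^j$ and $f_{i+1}$ with a suitable $s\in W$. This does not change the images under $P$.
\end{proof}

\subsection{The construction}
In this notation, the definition in \cite[Section 5.1]{PP2} reads as follows.

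\begin{dfn}
The double category $\CW$ has horizontal category $\bfE$. Its vertical arrows from $w_1$ to $w_2$ are classes of spans $w_1\leftarrow w\to w_2$ in $\bbS_0$. Its cells from $f_1$ to $f_2$ are classes of spans $f_1\leftarrow f\to f_2$ in $\bbS_1$, that is, of commutative diagrams
$$
\xymatrix@R=1.6em@C=3.5em{
B\ar@{=}[dd] & A_1\ar[l]_{w_1}\ar[r]^{f_1} & A_1'\ar[r]^{w_1'} & B'\ar@{=}[dd]\\
& C\ar[u]^{u_1}\ar[d]_{u_2}\ar[r]^{f} & C'\ar[u]_{u_1'}\ar[d]^{u_2'}\\
B & A_2\ar[l]^{w_2}\ar[r]_{f_2} & A_2'\ar[r]_{w_2'} & B'
}
$$
with $w_1u_1$ and $w_1'u_1'$ in $W$. In both cases, two spans $(a_1,a_2)$ and $(b_1,b_2)$ are identified when they have a {\em common refinement}: arrows $r,s$ with $a_1r=b_1s$ and $a_2r=b_2s$. The strict functor $\JC\colon H\bfC\to\CW$ is given by $J$.
\end{dfn}

We need not recall the formulas for composing spans, since part (1) below leaves only one possibility for each composite.

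\begin{prop}\label{structure}
\begin{enumerate}
\item The category $\CW_n$ has exactly one arrow $x\to y$ if $Px=Py$, and none otherwise. Hence $P$ and the identity of $\bfE$ extend to strict functors $P\colon\CW\to H\bfL$ and $\bbS\to\CW$.
\item Each functor $R$ with domain $\bbS_n$ that inverts all arrows factors uniquely through $\bbS_n\to\CW_n$.
\item The double category $\CW$ is weakly globular, and $P\colon\CW\to H\bfL$ is an equivalence in $\WGDbl_{\ps,v}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{cofiltered}, any two objects of $\bbS_q$ are joined by a span. Any two spans between them have a common refinement, namely a cone on the diagram they form.

(1) This proves the cases $n=0,1$, and these imply the others.

(2) For $x,y$ in $\bbS_q$ choose a span $x\xleftarrow{a}z\xrightarrow{b}y$. A factorization must send the arrow $x\to y$ to $Rb\,(Ra)^{-1}$. This value is unchanged by refinement, so it is independent of the span. Computing it from a single cone on three objects shows that composition is preserved. The spans with $a=1$ show that we get a functor extending $R$.

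(3) The category $\CW_0$ is an equivalence relation by (1). Each $P_n$ is fully faithful by (1) and surjective by Lemma \ref{cofiltered}. So $P$ maps both the domain and the codomain of the $n$-th induced Segal map by equivalences to the discrete category $(H\bfL)_n$, and that map is an equivalence. Now choose a section of each $P_n$. By (1), these sections form a pseudo-functor in a unique way, and it is pseudo-inverse to $P$: the required isomorphisms exist, and all diagrams in $\CW_n$ commute.
\end{proof}

For $u\colon w\to w'$ in $\nabla W$ we have $Pu=P\,\Id_w$. So there is a unique cell $\Id_w\to u$ in $\CW$, and it is invertible. It determines a companion pair $\Phi u$ with horizontal arrow $u$. By uniqueness, this defines a strict functor $\Phi\colon V\nabla W\to\bbComp(\CW)$.

\section{The universal properties of $\CW$}\label{universal}

We first show that, for mapping out of $\CW$, it is enough to work with its horizontal category $\bfE$. We then deduce the two parts of Theorem \ref{main}.

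\subsection{An extension theorem}

\begin{thm}\label{extension}
Let $\bbD$ be a double category that satisfies the weak globularity condition.
\begin{enumerate}
\item Each functor $K\colon\bfE\to h\bbD$ that sends all $t_w$ to companions extends to a strict functor $\CW\to\bbD$.
\item For strict functors $K,K'\colon\CW\to\bbD$, each natural transformation $b\colon hK\Rightarrow hK'$ extends uniquely to a horizontal transformation $K\Rightarrow K'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose invertible cells $\tau_w\colon\Id_{Kw}\to Kt_w$. For $u\colon w\to w'$ in $\nabla W$ we have $Kt_w=Kt_{w'}\circ Ku$, so we can put
$$
\psi_u=(\tau_{w'}\circ1_{Ku})^{-1}\cdot\tau_w\colon\ \Id_{Kw}\to Ku .
$$
Cancelling inverses shows that $\psi_{\Id_w}$ is an identity and that $\psi_{u'u}=(\psi_{u'}\circ1_{Ku})\cdot\psi_u$. Thus $u\mapsto(Ku,\psi_u)$ is a functor from $\nabla W$ to the category of companion pairs.

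Now send each commutative square in $\bbS$ to the unique compatible cell given by Lemma \ref{thin}. By uniqueness this preserves identities and both compositions, so we have strict functors
$$
\bbS\longrightarrow\bbComp(\bbD)\longrightarrow\bbD .
$$
Vertical arrows of $\bbD$ and compatible cells are invertible, so each $\bbS_n\to\bbD_n$ inverts all arrows. By Proposition \ref{structure}(2) it factors uniquely through $\CW_n$. By uniqueness again, these factorizations are natural in $[n]$.

(2) Let $u\colon w\to w'$ be in $\nabla W$, and write $b_u\colon b_w\to b_{w'}$ for the value of an extension on the vertical arrow of $\Phi u$. For the binding cell $\psi$ of $\Phi u$, equation \eqref{hornat} reads
$$
b_u\circ K\psi=K'\psi\circ1_{b_w}.
$$
By Lemma \ref{thin}, $b_u$ must be the cell compatible with $K\Phi u$ and $K'\Phi u$. This cell exists because $K'u\circ b_w=b_{w'}\circ Ku$. It is invertible, and by uniqueness it is functorial in $u$. So we have a functor $\bbS_0\to\bbD_1$, and Proposition \ref{structure}(2) extends it uniquely to $b\colon\CW_0\to\bbD_1$.

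It remains to check \eqref{hornat}. Its two sides are functors $\CW_1\to\bbD_1$, so by Proposition \ref{structure}(2) we may assume that $\zeta$ comes from a square in $\bbS$, with sides $u$ and $u'$. Then $\zeta$ is compatible with $\Phi u$ and $\Phi u'$, because parallel cells of $\CW$ are equal. So both sides of \eqref{hornat} are compatible with $K\Phi u$ and $K'\Phi u'$. They have the same source and target by naturality of $b$, and hence are equal by Lemma \ref{thin}.
\end{proof}

\subsection{The horizontal universal property}

\begin{dfn}[\cite{PP2}]\label{friendly}
A {\em $W$-friendly functor} $(G,\Gamma,\gamma)$ consists of strict functors $G\colon H\bfC\to\bbD$ and $\Gamma\colon V\nabla W\to\bbComp(\bbD)$, and a horizontal isomorphism $\gamma_w\colon\Gamma w\to GA$ for each $w\colon A\to B$ in $W$. These must satisfy
$$
\gamma_{w'}\circ k_{\Gamma u}=Gu\circ\gamma_w
$$
for all $u\colon w\to w'$ in $\nabla W$, where $k_{\Gamma u}$ is the horizontal arrow of the pair $\Gamma u$.

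A {\em $W$-friendly transformation} $(G,\Gamma,\gamma)\to(G',\Gamma',\gamma')$ is a pair of horizontal transformations $a\colon G\Rightarrow G'$ and $\alpha\colon\Gamma\Rightarrow\Gamma'$ such that
\begin{equation}\label{friendlyeq}
\gamma'_w\circ\alpha_w=a_A\circ\gamma_w
\end{equation}
for all $w\colon A\to B$ in $W$. These form the category $\WGDbl_{\st,h,W}(H\bfC,\bbD)$.
\end{dfn}

Composition with $\JC$ is the functor $\JC^*$ that sends $K\colon\CW\to\bbD$ to $(K\JC,K\Phi,K\varphi)$. It sends $b$ to the pair formed by $b\JC$ and the transformation with components $b_w$ and $b_u$.

\begin{thm}\label{horizontal}
For each weakly globular double category $\bbD$, the functor
$$
\JC^*\colon\WGDbl_{\st,h}(\CW,\bbD)\to\WGDbl_{\st,h,W}(H\bfC,\bbD)
$$
is an equivalence of categories.
\end{thm}

\begin{proof}
Let $U$ be the functor $(G,\Gamma,\gamma)\mapsto G$ to $[\bfC,h\bbD]$. We claim that $U$ is fully faithful. Given $a$, equation \eqref{friendlyeq} determines the arrows $\alpha_w$. They satisfy $k_{\Gamma'u}\circ\alpha_w=\alpha_{w'}\circ k_{\Gamma u}$ by naturality of $a$, $\gamma$ and $\gamma'$. Lemma \ref{thin} then gives unique cells $\alpha_u$, which are functorial in $u$. Condition \eqref{hornat} is trivial for $V\nabla W$, so the claim follows.

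The composite $U\JC^*$ is $K\mapsto(hK)J$. It is fully faithful by Theorem \ref{extension}(2), since $J$ is an equivalence. Hence $\JC^*$ is fully faithful.

Given $(G,\Gamma,\gamma)$, define $K\colon\bfE\to h\bbD$ by
$$
Kw=\Gamma w,\qquad Kf=\gamma_{w'}^{-1}\circ Gf\circ\gamma_w\quad\text{for }f\colon w\to w' .
$$
Then $Kt_w=k_{\Gamma t_w}$ is a companion, so $K$ extends to $\CW$ by Theorem \ref{extension}(1). The arrows $\gamma_{1_A}$ give an isomorphism $U\JC^*K\cong G$. Since $U$ is fully faithful, it lifts to an isomorphism $\JC^*K\cong(G,\Gamma,\gamma)$.
\end{proof}

\subsection{The vertical universal property}
For a homomorphism $F$ into a bicategory, we write $\mu_{g,f}\colon Fg*Ff\Rightarrow F(gf)$ and $\eta_X\colon1_{FX}\Rightarrow F1_X$ for the structure cells. We suppress associators and unitors, as the coherence theorem for bicategories allows.

\begin{prop}\label{bicatloc}
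For each bicategory $\calD$, composition with $Q$ is an equivalence from $\NHom(\bfL,\calD)$ to the category of homomorphisms $\bfC\to\calD$ that send $W$ to equivalences, with the icons whose components at $W$ are invertible.
\end{prop}

\begin{proof}
Homomorphisms send isomorphisms to equivalences, so the functor is well defined on objects.

We begin with icons. Let $F,G\colon\bfL\to\calD$ be homomorphisms. We may assume that they agree on objects, since otherwise there are no icons on either side. Let $\bfM$ be the ordinary category with the objects of $\bfL$, and with the pairs $(q,\,\beta\colon Fq\Rightarrow Gq)$ as arrows. Its identities are $(1,\eta^G\cdot(\eta^F)^{-1})$, and its composition is
$$
(q',\beta')(q,\beta)=\bigl(q'q,\ \mu^G\cdot(\beta'*\beta)\cdot(\mu^F)^{-1}\bigr).
$$
The category axioms follow from the coherence axioms for $F$ and $G$. By the definition of an icon, icons $F\Rightarrow G$ are the sections of $\bfM\to\bfL$, and icons $FQ\Rightarrow GQ$ are the lifts of $Q$ to $\bfM$. By the universal property of $Q$, sections correspond bijectively to the lifts that invert $W$. Finally, Lemma \ref{cancel} shows that $(Qw,\beta)$ has a right inverse and a left inverse in $\bfM$ exactly when $\beta$ is invertible. So our functor is well defined on icons and fully faithful.

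Now let $F\colon\bfC\to\calD$ send $W$ to equivalences. We extend it to $\bfL$ in three steps.

\smallskip
{\em Step 1: a homomorphism on $\bfE$.}
For $w\colon A\to B$ in $W$, choose an adjoint equivalence $\bar e_w\dashv e_w$ with $e_w=Fw$, except that for $w=1_A$ we take the identity adjoint equivalence. Put
$$
Tw=FB,\qquad Tf=e_{w'}*Ff*\bar e_w\quad\text{for }f\colon w\to w'.
$$
The cell $Tg*Tf\Rightarrow T(gf)$ is the counit $\bar e_{w'}*e_{w'}\Rightarrow1$ followed by $\mu^F$. The cell $1\Rightarrow T\,\Id_w$ is the unit $1\Rightarrow e_w*\bar e_w$ followed by $\eta^F$. The associativity axiom for $T$ follows from that for $F$ by interchange, and the unit axioms follow from those for $F$ and the triangle identities. So $T\colon\bfE\to\calD$ is a homomorphism, with $TJ\cong F$ and
\begin{equation}\label{Tcomp}
Tt_w\cong e_w*\bar e_w\cong1_{FB}\cong T\,\Id_w .
\end{equation}
From now on $\mu$ and $\eta$ denote the structure cells of $T$.

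\smallskip
{\em Step 2: comparison cells.}
Let $\bbT$ be the double category with the objects, horizontal arrows and vertical arrows of $\CW$, in which the cells filling a square with top $f$ and bottom $f'$ are all 2-cells $Tf\Rightarrow Tf'$. Vertical composition is that of $\calD$. For $\alpha\colon f\to f'$, $\beta\colon g\to g'$ and a vertical arrow $v$ from $w$ to $w'$, put
$$
\beta\circ\alpha=\mu_{g',f'}\cdot(\beta*\alpha)\cdot\mu_{g,f}^{-1},\qquad\id_v=\eta_{w'}\cdot\eta_w^{-1}.
$$
Interchange is inherited from $\calD$, and the coherence axioms for $T$ make $\circ$ strictly associative and unital.

The double category $\bbT$ satisfies the weak globularity condition. By \eqref{Tcomp} and Lemma \ref{binding}, each $t_w$ is a companion in $\bbT$. So Theorem \ref{extension}(1) extends the identity of $\bfE$ to a strict functor $\CW\to\bbT$. Its values on cells are invertible 2-cells $c_{f,f'}\colon Tf\Rightarrow Tf'$, defined whenever $Pf=Pf'$. Preservation of the two compositions and of the cells $\id_v$ means that
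\begin{equation}\label{cocycle}
\begin{gathered}
c_{f',f''}\cdot c_{f,f'}=c_{f,f''},\qquad c_{\Id_w,\Id_{w'}}\cdot\eta_w=\eta_{w'},\\
c_{gf,g'f'}\cdot\mu_{g,f}=\mu_{g',f'}\cdot(c_{g,g'}*c_{f,f'}).
\end{gathered}
\end{equation}

\smallskip
{\em Step 3: descent to $\bfL$.}
Choose a lift $\hat q$ in $\bfE$ of each arrow $q$ of $\bfL$. Put $\bar FB=FB$ and $\bar Fq=T\hat q$, and write $c_f=c_{f,\widehat{Pf}}\colon Tf\Rightarrow\bar FPf$. Define the structure cells of $\bar F$ by
$$
\bar\mu_{Pg,Pf}=c_{gf}\cdot\mu_{g,f}\cdot(c_g*c_f)^{-1},\qquad\bar\eta_{Pw}=c_{\Id_w}\cdot\eta_w .
$$
Composable pairs lift to $\bfE$ by Lemma \ref{cofiltered}, and by \eqref{cocycle} these cells do not depend on the lifts. Each instance of a coherence axiom for $\bar F$ concerns a path of length at most three. That path lifts to $\bfE$, and the axiom is then the conjugate, by the cells $c_f$, of the same axiom for $T$. So $\bar F\colon\bfL\to\calD$ is a homomorphism. By construction the $c_f$ form an invertible icon $T\Rightarrow\bar FP$. Therefore $F\cong TJ\cong\bar FPJ=\bar FQ$.
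\end{proof}

\begin{thm}\label{vertical}
For each weakly globular double category $\bbD$, composition with $\JC$ is an equivalence of categories
$$
\WGDbl_{\ps,v}(\CW,\bbD)\simeq\WGDbl_{\ps,v,W}(H\bfC,\bbD).
$$
\end{thm}

\begin{proof}
By Proposition \ref{dictionary}, the right-hand side is a subcategory of $\WGDbl_{\ps,v}(H\bfC,\bbD)$ that is closed under isomorphisms. Under Theorem \ref{bieq} it corresponds to the subcategory described in Proposition \ref{bicatloc}, with $\calD=\Bic\,\bbD$. So composition with $HQ$ is an equivalence
$$
\WGDbl_{\ps,v}(H\bfL,\bbD)\simeq\WGDbl_{\ps,v,W}(H\bfC,\bbD).
$$
Now $HQ=P\JC$, and composition with $P$ is an equivalence by Proposition \ref{structure}(3). The result follows.
\end{proof}

Theorems \ref{horizontal} and \ref{vertical} together prove Theorem \ref{main}.

\section{Conclusions}\label{conc}

The proof gives simple descriptions of the structures in Theorem \ref{main}. The double category $\CW$ is the kernel pair of the functor $P\colon\bfE\to\bfC[W^{-1}]$. A $W$-transformation is a vertical transformation that is invertible at $W$, and a $W$-friendly transformation is determined by its underlying natural transformation, which may be arbitrary. The horizontal universal property needs only the weak globularity condition on $\bbD$, and it is this extra generality that lets us apply Theorem \ref{extension} to $\bbT$.

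We have relied on $\bfC$ being an ordinary category, so that the cells of $\CW$ are determined by their boundaries. For the extension to 2-categories announced in \cite{PP2} this can no longer be expected, and Lemma \ref{cofiltered} would need a two-dimensional replacement.

\end{document}
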